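\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Matchings of $\ff_2^n$ with prescribed differences\\ and prescribed uncovered points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balister, Győri and Schelp conjectured, and Zabokritskiy recently proved, that any $2^{n-1}$ nonzero vectors with zero sum are the differences of a perfect matching of $\ff_2^n$. We extend this to $\ff_2^n\sm S$, where $S$ is a prescribed set. We give a necessary and sufficient condition for the existence of the perfect matching whenever the differences take at least $n^C|S|$ distinct values, where $C$ is an absolute constant. Their multiplicities are arbitrary, the hypothesis is best possible up to the factor $n^C$, and the case $S=\emptyset$ is the original conjecture. We also show that if $|S|\le 2^n/n^C$, then any $2^{n-1}-|S|-2$ nonzero vectors are the differences of disjoint pairs avoiding $S$, which is optimal up to the additive constant.
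\end{abstract}

\section{Introduction}

Our starting point is the following statement, conjectured in 2008 by Balister, Győri and Schelp \cite{BGS}.

\begin{theorem}[Zabokritskiy \cite{Zab}]\label{bgs}
Let $n\ge2$, and let $d_1,\dots,d_{2^{n-1}}$ be nonzero vectors of $\ff_2^n$ with zero sum. Then $\ff_2^n$ has a partition into pairs whose differences are $d_1,\dots,d_{2^{n-1}}$.
\end{theorem}

Kovács \cite{Kov} had proved the conjecture for at most $n-2\log n-1$ distinct values and, for large $n$, when one value makes up a fraction $\frac12+\eps$ of the differences. Golowich and Kim \cite{GK} treated up to $n$ distinct values. If some linear hyperplane contains none of the differences, the statement follows from a theorem of Hall \cite{Hall}; for hyperplanes containing two, four or eight of them, see \cite{TwoHole,KZ}. The proof of Theorem \ref{bgs} computes the $2$-adic valuation of a Pfaffian coefficient, and it uses the translation symmetry of the whole space.

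We ask what happens when a set $S$ of points is deleted in advance, for instance because some pairs have already been placed. For a multiset $D$ of nonzero vectors, a \textit{$D$-matching} is a family of disjoint pairs whose multiset of differences is $D$. When does $\ff_2^n\sm S$ have a perfect $D$-matching?

The closest earlier result is the random Hall--Paige theorem of Müyesser and Pokrovskiy \cite{MP}. As observed in \cite{KZ}, it applies to this question when $n$ is large and the differences are pairwise distinct and fill almost all of the complement of a linear hyperplane. For arbitrary differences, approximate information comes from the following result \cite{CPS}.

\begin{theorem}[Correia, Pokrovskiy, Sudakov]\label{cps}
If $t$ is sufficiently large, then from any $t$ matchings of size at least $t+20t^{15/16}$ in a multigraph one can select $t$ disjoint edges, one from each matching.
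\end{theorem}

Every nonzero vector is the difference of at least $2^{n-1}-|S|$ disjoint pairs outside $S$, so any $2^{n-1}-|S|-O(2^{15n/16})$ differences can be realized there. A conjecture of Gao, Ramadurai, Wanless and Wormald \cite{GRWW} would replace the error term by $2$.

We prove the two theorems below. In both, $n\ge2$ and $C$ is a sufficiently large absolute constant.

\begin{theorem}\label{main1}
Let $S\subseteq\ff_2^n$, and let $D$ be a multiset of nonzero vectors with $2|D|+|S|=2^n$ that has at least $n^C|S|$ distinct values. Then $\ff_2^n\sm S$ has a perfect $D$-matching if and only if
\begin{itemize}
\item[(i)] $\sum D=\sum S$, and
\item[(ii)] for every value $u$ of $D$, there are a partition of $S$ into pairs $\{s_i,s_i'\}$ and disjoint, possibly empty, submultisets $I_i$ of $D$ such that $\sum I_i=s_i+s_i'+(|I_i|+1)u$ for all $i$.
\end{itemize}
\end{theorem}

For $S=\emptyset$, both (ii) and the hypothesis on distinct values are void, and we recover Theorem \ref{bgs}. Condition (ii) can fail only if $D$ lies almost entirely in an affine hyperplane:

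\begin{corollary}\label{cor}
In Theorem \ref{main1}, if every affine hyperplane contains at least $n|S|$ elements of $D$, counted with multiplicity, then (i) alone is necessary and sufficient.
\end{corollary}

The second theorem makes no assumption on the differences, and reaches the bound predicted by \cite{GRWW}.

\begin{theorem}\label{main2}
If $S\subseteq\ff_2^n$ and $|S|\le 2^n/n^C$, then $\ff_2^n\sm S$ contains a $D$-matching for every multiset $D$ of at most $2^{n-1}-|S|-2$ nonzero vectors.
\end{theorem}

Remark \ref{sharp} discusses the sharpness of these results and the cases that they leave open. We use Theorem \ref{bgs} only for bounded $n$, so for large $n$ we also obtain a combinatorial proof of it.

In Section 2 we follow Kovács \cite{Kov} in passing to a tiling problem in $\ff_2^n/\langle u\rangle$ for a suitable value $u$. Section 3 solves this problem when $u$ is frequent: an approximate tiling then suffices, because copies of $u$ fill the gaps. Section 4 treats the remaining case by Montgomery's distributive absorption \cite{Mon}. Absorption was applied to related problems in groups in \cite{MP} and by Bedert, Bucić, Kravitz, Montgomery and Müyesser \cite{BBKMM}, who also use zero-sum gadgets and pass to a subspace on which the Cayley graph expands. Our gadgets rest on the fact that exchanging two consecutive steps of a closed walk moves just one of its points. The main theorems are deduced in Section 5.

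\subsection{Notation and preliminaries}

We write $V=\ff_2^n$ and $m=2^{n-1}$. The elements of a multiset, with equal copies distinguished, are its \textit{terms}. We fix absolute constants $1\ll C_1\ll C_2\ll C$, each sufficiently large in terms of the previous ones, and put
$$\ell=100n^2,\qquad \rho=n^{-C_1},\qquad \zeta=\rho^{21},\qquad \Lambda=n^{C_2},\qquad \eta=\Lambda^{-12}.$$
Unless stated otherwise, $n$ is sufficiently large.

We use Chernoff's bound and McDiarmid's inequality. By the latter, a function of independent variables that changes by at most $c_i$ with the $i$-th variable deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/(\max c_i\cdot\sum c_i))$. We also need \cite[Theorem 1.2]{EGJ} and \cite[Lemma 10.7]{Mon}.

\begin{theorem}[Ehard, Glock, Joos]\label{egj}
Let $\delta\in(0,1)$, $k\ge2$ and $\eps=\delta/(50k^2)$, and let $\Delta$ be sufficiently large. Let $H$ be a $k$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\delta}$ and at most $\exp(\Delta^{\eps^2})$ edges. Given at most $\exp(\Delta^{\eps^2})$ nonnegative weight functions on $E(H)$, there is a matching $M$ such that $\omega(M)=(1\pm\Delta^{-\eps})\,\omega(E(H))/\Delta$ for each given $\omega$ with $\omega(E(H))\ge\Delta^{1+\delta}\max_e\omega(e)$.
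\end{theorem}

\begin{lemma}[Montgomery]\label{template}
For every sufficiently large $h$ there is a bipartite graph of maximum degree at most $100$, with classes $H_0$ and $H_1\sqcup H_2$, where $|H_0|=3h$ and $|H_1|=|H_2|=2h$, such that $H_0$ has a perfect matching to $H_1\cup H'$ for every $H'\subseteq H_2$ of size $h$.
\end{lemma}

\section{From matchings to tilings}

\subsection{Good sequences}

Fix $u\in V\sm\{0\}$. Let $G=V/\langle u\rangle$, so $|G|=m$, and denote images in $G$ by a bar. The \textit{step} of a vector $d$ is $d^*=d+u$. A multiset is \textit{closed} if its steps sum to zero.

\begin{definition}
A closed sequence $(d_1,\dots,d_k)$ of nonzero vectors is \textit{good} if the $k$ points $\ov d_1+\dots+\ov d_j$ $(0\le j<k)$ are distinct. These points form its \textit{shape}, and the translates of the shape are its \textit{tiles}. A multiset \textit{tiles} a set $X\subseteq G$ if it can be split into good sequences that have tiles partitioning $X$.
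\end{definition}

Good sequences are orderings of the $u$-good multisets of \cite{Kov}. If $D$ tiles $X$, then the preimage of $X$ in $V$ has a perfect $D$-matching. Indeed, take a good sequence and any $x_0\in V$, and put $x_j=x_{j-1}+d_j^*$. Then $x_k=x_0$, and the pairs
\begin{equation}\label{pairs}
\{x_{j-1}+u,\;x_j\}\qquad(1\le j\le k)
\end{equation}
have differences $d_j$ and partition the preimage of a tile. The sequence $(u)$ is good, and its tiles are the single points. With this observation, \cite[Proposition 2.11 and Remark 2.12]{Kov} read as follows.

\begin{lemma}[Kovács]\label{split}
Every closed multiset of nonzero vectors can be split into good sequences of length at most $2n$.
\end{lemma}

When no value is very frequent, almost all terms fit into much shorter good sequences.

\begin{lemma}\label{quad}
Let $n\le L\le m^{1/8}$. Let $F$ have at most $m$ terms, none equal to $0$ or $u$, with no value occurring more than $2m/L^4$ times. Then all but at most $m/L$ terms of $F$ can be split into good quadruples in such a way that, over all their shapes, each $w\in G$ is the difference of at most $m/L$ ordered pairs of distinct points of a shape.
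\end{lemma}

\begin{proof}
A zero-sum quadruple $(a_1,\dots,a_4)$ from $F$ is good if its \textit{diagonals} $\ov a_1+\ov a_2$ and $\ov a_2+\ov a_3$ are nonzero. The differences in its shape are the diagonals and the $\ov a_i$. Call $w\in G$ \textit{saturated} if $w=0$ or $w$ is a diagonal of at least $m/L^2$ quadruples chosen so far. At most $L^2$ elements are saturated. We greedily choose quadruples with unsaturated diagonals.

Suppose that more than $m/L$ terms remain. If more than $2L^2$ values are repeated among them, take repeated values $a,b$ with $\ov a+\ov b$ unsaturated, and choose $(a,b,a,b)$. Otherwise the repeated values account for at most $4m/L^2$ terms, so $s\ge m/(2L)$ distinct values remain. At least $s^2/4$ pairs of them have a sum with unsaturated image. Hence at least $s^2/(8m)>2L^2+1$ of these pairs have the same sum $w\in V$, and they are disjoint. Fix one such pair $\{a,a+w\}$, take another $\{b,b+w\}$ with $\ov a+\ov b$ unsaturated, and choose $(a+w,a,b,b+w)$.

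In the end each difference occurs at most $8m/L^4+4(m/L^2+1)\le m/L$ times.
\end{proof}

\subsection{Balanced multisets and the choice of $u$}

A nonempty multiset $E$ contained in a flat $a+W$ is \textit{balanced} in it if every affine hyperplane of the flat contains at least $|E|/(4n)$ terms.

\begin{lemma}\label{balance}
Every nonempty multiset $F$ in $V$ has a submultiset $E$ with $|E|\ge|F|/2$, lying in a flat all of whose affine hyperplanes contain at least $|E|/(2n)$ terms of $E$.
\end{lemma}

\begin{proof}
Start with $V$. While some affine hyperplane of the current flat contains less than a fraction $1/(2n)$ of the current terms, pass to its complement. This happens at most $n$ times, and $(1-\frac1{2n})^n\ge\frac12$.
\end{proof}

\begin{lemma}\label{walk}
Let $E$ be balanced in $a+W$, let $k\in\{\ell,\ell+1\}$ and $\tau\in ka+W$. Choose terms $e_1,\dots,e_k$ of $E$ independently and uniformly, and condition on $\sum e_i=\tau$. Then the joint distribution of any at most $k/2$ of the $e_i$ is at most twice their unconditioned distribution. If no value occurs more than $p|E|$ times in $E$, then for $\emptyset\ne J\subsetneq\{1,\dots,k\}$ the sum $\sum_{i\in J}\ov e_i$ takes each value with probability at most $4p$.
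\end{lemma}

\begin{proof}
For a uniform term $e$, each nontrivial character of $W$ has mean at most $1-\frac1{2n}$ in absolute value at $e+a$. By Fourier inversion, a sum of $j\ge\ell/2$ independent terms takes each value in $ja+W$ with probability $(1\pm2^ne^{-25n})/|W|$. The first claim follows by Bayes' formula. For the second, apply the first to the smaller of $J$ and its complement.
\end{proof}

\begin{definition}
A nonzero vector $u$ is an \textit{anchor of type I} for $D$ if it occurs at least $\eta m$ times in $D$. It is an \textit{anchor of type II} if no value occurs more than $2\eta m$ times in $D$, and $D$ has a submultiset of size at least $m/4$ that is balanced in a flat containing $u$.
\end{definition}

\begin{lemma}\label{anchor}
Let $D$ consist of between $m-\eta^5m$ and $m$ nonzero vectors. Then some value $u$ of $D$ is an anchor, of one fixed type, for every multiset obtained from $D$ by deleting or adding at most $\eta^5m$ terms.
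\end{lemma}

\begin{proof}
A value occurring at least $\frac32\eta m$ times is such an anchor of type I. If there is none, apply Lemma \ref{balance} to $D$ and take any value $u$ of $E$. After deleting $\eta^5m$ terms, $E$ is still balanced and has size at least $m/4$.
\end{proof}

The next two sections prove the following.

\begin{proposition}\label{periodic}
Let $B\subseteq G$ with $|B|\le\eta^5m$, and let $D$ be a closed multiset of $m-|B|$ nonzero vectors. Suppose that $u$ is an anchor of type I for $D$, or that it is an anchor of type II and $D$ has at least $\Lambda|B|$ distinct values. Then $D$ tiles $G\sm B$.
\end{proposition}

\section{Tiling in the case of a frequent difference}

\begin{proof}[Proof of Proposition \ref{periodic} for type I]
It suffices to place the terms other than $u$ on disjoint tiles outside $B$, since the number of points left will equal the number of copies of $u$.

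For each value $d\ne u$ that occurs more than $\sqrt m$ times, split all but at most one of its copies into $k_d$ good sequences $(d,d)$, and put $k=\sum k_d$. Apply Lemma \ref{quad} with $L=m^{1/8}$ to the remaining terms other than $u$, obtaining $q$ quadruples. Then $2k+4q\le(1-\eta)m$. The at most $m^{7/8}$ terms left over form a closed multiset. Split it by Lemma \ref{split} and place the tiles greedily outside $B$; each forbidden point excludes at most $2n$ translations. Let $Z$ be the union of $B$ and these tiles, so $|Z|\le2\eta^5m$.
\medskip

\noindent\textit{Phase 1: the sequences $(d,d)$.} For each $d$ as above, $G\sm Z$ contains at least $m/2-|Z|$ disjoint pairs of difference $\ov d$. Take this matching
$$k_d'=\left\lfloor\left(1-\frac\eta8\right)\frac{m}{2k}\,k_d\right\rfloor$$
times. Theorem \ref{cps} gives disjoint pairs in $G\sm Z$, of which $k'_d$ belong to $d$. (If $k=0$, we take no pairs.) These pairs and the other single points of $G$ will be called \textit{blocks}.

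Independently put each block into one of three sets $N$, $R$, $F$, with probabilities $2k/m+\eta/2$, $\eta/4$ and $f$ respectively. Here $f\ge4q/m+\eta/4$. The expected number of pairs in $N$ belonging to $d$ is at least $(1+\eta/4)k_d$. So with probability $1-o(1)$ there are at least $k_d$ of them for every $d$, and we use them as the tiles of the sequences $(d,d)$.
\medskip

\noindent\textit{Phase 2: most of the quadruples.} A \textit{placement} is a quadruple together with a translation vector such that the resulting tile avoids $Z$ and contains no two-point block. There are at least $qm-4q|Z|-m^{15/8}\ge qm-3\eta^5m^2$ placements, and each lies in $F$ with probability $f^4$. Form a $6$-uniform hypergraph $H$ with one edge for each placement in $F$, consisting of the quadruple, the four points and a private extra vertex.

A quadruple has expected degree at most $f^4m$. A point, given that it lies in $F$, has expected degree at most $4qf^3\le f^4m$. A block changes such a degree by at most $2m^{7/8}$, and these bounds can be taken to sum to $O(m)$. By McDiarmid's inequality, with probability $1-o(1)$ all the degrees are within $m^{0.99}$ of these expectations. They are then at most $\Delta=f^4m+m^{0.99}$, and $|E(H)|/\Delta\ge q-O(\eta^5m)$. The codegrees are at most $m^{7/8}\le\Delta^{0.9}$.

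If $|E(H)|<\Delta^{1.1}$, then $q=O(\eta^5m)$. Otherwise apply Theorem \ref{egj} with $\delta=0.1$ and $\omega\equiv1$. In both cases all but $O(\eta^5m)$ quadruples get disjoint tiles in $F\sm Z$.
\medskip

\noindent\textit{Phase 3: the remaining quadruples.} By McDiarmid's inequality, with probability $1-o(1)$ every shape has at least $(\eta/4)^4m/2$ translations into $R$. Only $O(\eta^5m)$ of them meet $Z$ or an earlier tile of this phase, so we can finish greedily.
\end{proof}

\section{Tiling in the case of no frequent difference}

In this section $D$ consists of at most $m$ nonzero vectors, and $u$ is an anchor of type II, witnessed by a submultiset $E$ balanced in $u+W$. Thus $e^*\in W$ for all $e\in E$. The cosets of $\ov W$ in $G$ are called \textit{layers}. Their common size $K$ is at least $1/(16\eta)$.

\subsection{Units and sparse sets}

Leave out the copies of $u$, and apply Lemma \ref{quad} with $L=\Lambda^3$ to $E$ and to the rest of $D$ separately. We call the resulting quadruples \textit{inner} and \textit{outer} respectively. At most $\rho m$ terms of $D$ are in no quadruple, and each tile of an inner quadruple lies in one layer.

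Two inner quadruples $(a_1,\dots,a_4)$ and $(b_1,\dots,b_4)$ can be merged into an \textit{octuple} with the two orderings
$$(a_1,b_1,a_2,b_2,a_3,b_3,a_4,b_4)\quad\text{and}\quad(b_1,a_1,a_2,b_2,a_3,b_3,a_4,b_4).$$
Together these have nine partial sums in $G$, each of the form $(\ov a_1+\dots+\ov a_i)+(\ov b_1+\dots+\ov b_j)$ with $0\le i,j\le3$. They form the \textit{frame} of the octuple. An ordered pair of them is \textit{mixed} if they differ in both $i$ and $j$. The difference of any other pair is a nonzero difference in the shape of one of the two quadruples. So if no mixed pair has difference zero, then both orderings are good, and one shape is obtained from the other by replacing $\ov a_1$ with $\ov b_1$. We call these the \textit{switch points}, and $a_1+b_1\in W$ the \textit{switch vector}.

We greedily form $\lfloor m/(1000n^2)\rfloor$ \textit{groups} of octuples, such that the switch vectors of each group are a basis of $W$. Now call $w\in G$ saturated if $w=0$ or $w$ is already the difference of at least $m/\Lambda^2$ mixed pairs. At most $\Lambda^2$ elements are saturated. To extend an incomplete group, take a nonzero linear functional on $W$ vanishing on its switch vectors. Since $E$ is balanced, this functional takes each of its two values on the steps of at least $m/(20n)$ terms of unmerged inner quadruples. Choose a quadruple having a step with value $0$. At least $m/(80n)-1$ other quadruples have a step with value $1$, and at most $6\Lambda^2\cdot m/\Lambda^3$ of these could create a saturated mixed difference. Choose one that cannot. Rotate both quadruples cyclically so that the two terms come first, which only translates their shapes, and merge them.

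The \textit{units} are the octuples and the unmerged quadruples; the frame of a quadruple is its shape. For $w\in G$, let $m\nu(w)$ be the number of ordered pairs of distinct points with difference $w$ in the frames of the units, plus the number of terms $e\in E$ with $\ov e=w$. By construction,
$$\max_w\nu(w)\le1/\Lambda,\qquad\sum_w\nu(w)\le5.$$
For a nonnegative function $f$ on $G$, and in particular for a set or multiset of points, define
$$\|f\|=\max_{x\in G}\sum_{y\in G}\nu(x+y)f(y).$$
Then $\|f\|\le5\max f$, and convolution with a probability distribution does not increase $\|f\|$. Let $\mu$ be the distribution of $\ov e$ for a uniform term $e\in E$. Since $\mu\le4\nu$, every $Z\subseteq G$ satisfies
\begin{equation}\label{hit}
(\mu^{*j}*1_Z)(x)\le4\|Z\|\qquad(x\in G,\ j\ge1).
\end{equation}
Averaging over $x$ shows that $Z$ has density at most $4\|Z\|$ in every layer.

A set or multiset of points is \textit{sparse} if its norm is at most $n^{O(1)}\rho$, and \textit{few} terms means at most $n^{O(1)}\rho m$ terms. Our constructions have a bounded number of stages, and the exponents hidden in this notation never depend on $C_1$. Hence all quantities $n^{O(1)}\rho$ below are $o(n^{-3})$. A unit is \textit{intact} if none of its terms has been used.

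The set $B$ that we must avoid need not be sparse, so we also keep track of the points close to it. Let $\kappa$ be the sum of $\nu,\mu,\mu^{*2},\dots,\mu^{*\ell}$ and the uniform distribution on $\ov W$. For $B\subseteq G$ put
$$B_0=B,\qquad B_{i+1}=B_i\cup\{x:(\kappa*1_{B_i})(x)>\zeta\}.$$
The total mass of $\kappa$ is at most $\ell+6$, so $|B_{i+1}|\le\zeta^{-2}|B_i|$ and
\begin{equation}\label{B4}
|B_4|\le\zeta^{-8}|B|.
\end{equation}

The next lemma lets us make many choices while preserving sparseness.

\begin{lemma}\label{select}
Let $\theta\ge\zeta$ and $\|Z\|\le\theta$. Consider finitely many random objects, the $i$-th of which occupies a set $Y_i\subseteq G$ of at most $n^3$ points, and suppose that $f(y)=\sum_i\Pr(y\in Y_i)$ satisfies $\|f\|\le\theta$. The objects are chosen in turn, and which outcomes are acceptable may depend on the earlier choices. Suppose that the $i$-th object is acceptable with probability at least $\frac12$ whenever the earlier ones are acceptable and $\|Z\cup Y_1\cup\dots\cup Y_{i-1}\|\le5\theta$. Then all objects can be chosen acceptably with $\|Z\cup\bigcup Y_i\|\le5\theta$.
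\end{lemma}

\begin{proof}
Sample each object conditioned on being acceptable, and stop if the norm exceeds $5\theta$. Fix $x$ and put $\xi_i=\sum_{y\in Y_i}\nu(x+y)$, with $\xi_i=0$ after stopping. Then $0\le\xi_i\le a:=n^3/\Lambda$. Given the past, the mean of $\xi_i$ is at most twice its mean under the original distribution, and these bounds sum to at most $2\theta$. Using $e^z\le1+(e-1)z$ on $[0,1]$, we get
$$\Pr\Big(\sum\xi_i>4\theta\Big)\le\exp\big((2(e-1)-4)\theta/a\big)\le\exp\big(-\zeta\Lambda/(2n^3)\big)<1/m.$$
A union bound over $x$ completes the proof.
\end{proof}

\subsection{Absorbers}

\begin{lemma}\label{absorber}
Suppose that $Z$ is sparse, few terms have been used, $|B|\le\eta^5m$, and $r$ is an integer with $0\le r\le\zeta m$. Then there are a sparse set $A\subseteq G\sm(Z\cup B)$ and a closed multiset $T$ of $|A|-r$ unused terms with the following property. If $Y\subseteq G\sm(A\cup B_4)$ satisfies $\|Y\|\le\rho^{20}$, and $\mathcal Q$ is a family of units disjoint from $T$ with $|Y|+r$ terms in total, then $T$ and $\mathcal Q$ together tile $A\cup Y$.
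\end{lemma}

\begin{proof}
\textit{Phase 1: the reservoir.} At least $m/20$ units are intact inner quadruples. Reserve each of them with probability $\rho^5$, and put each point outside $Z\cup B_3$ into $R$ with probability $\rho$ or into $R'$ with probability $3\rho$, all independently. With probability $1-o(1)$ the following hold.
\begin{itemize}
\item[(R1)] The number $s$ of reserved quadruples is at most $\rho^5m$, and $|R|=(1+o(1))\rho m$, $|R'|=(3+o(1))\rho m$, $\|R\cup R'\|\le21\rho$.
\item[(R2)] The shape of every quadruple has at least $\rho^4m/2$ translations into $R$.
\item[(R3)] For each $y\notin B_4$, at least $\rho^8m/50$ reserved quadruples have a shape $U$ with $y+(U\sm\{0\})\subseteq R$.
\end{itemize}
All three follow from McDiarmid's inequality. In (R3), for instance, $y+(U\sm\{0\})$ meets $Z\cup B_3$ for at most $(\|Z\|+\zeta)m$ units, so the mean is at least $\rho^8m/25$. Each variable has influence at most $m/\Lambda$, and the influences sum to at most $m$. The failure probability is therefore $\exp(-\Omega(\rho^{16}\Lambda))$. Fix an outcome with (R1)--(R3), and regard the reserved terms as used.

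Apply Lemma \ref{template} with $h=|R|-4s-r$. Identify $H_1$ with a subset of $R'$, identify $|R|$ vertices of $H_2$ with $R$, and delete the rest of $H_2$. Consider a vertex of $H_0$ with neighbours $x_1,\dots,x_k$, where $1\le k\le100$. We will construct a \textit{selector} for it: a set of new points, called its interior, and a multiset of new terms that for every $i$ tiles the interior together with $x_i$.
\medskip

\noindent\textit{Phase 2: two operations.} We maintain a sparse set of \textit{occupied} points, initially $Z\cup R\cup H_1$. Each of the following operations keeps it sparse and uses few terms.

(a) Suppose that we have a sparse multiset of roots outside $B_3$, each with a subset of $\ov W$ of size at most $\ell+1$. Then we can translate these subsets into the layers of their roots so that they are disjoint and avoid $B_2$ and the occupied points. To see this, apply Lemma \ref{select} to uniformly random translations within the layers. The norm of $f$ is at most $\ell+1$ times that of the roots. A translation is unacceptable with probability $o(1)$, since the forbidden points have density $n^{O(1)}\rho$ in the layer.

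(b) Given $x\in G$ and $\tau\in W$, a \textit{walk} with ends $x$ and $x+\ov\tau$ is a sequence $e_1,e_2,\dots$ of terms of $E$ with $\sum e_j^*=\tau$. Its \textit{inner points} are $x+\ov e_1+\dots+\ov e_j$ for proper nonempty initial segments. Its \textit{side points} are $x+\ov e_1+\dots+\ov e_{2j-2}+\ov e_{2j}$ for $1\le j\le\ell/2$. Suppose that we request walks with given $x$, $\tau$ and length $\ell$ or $\ell+1$, whose ends are occupied, lie outside $B_{i+1}$ and form a sparse multiset. Then we can choose them with distinct unused terms, and with all inner and side points distinct, unoccupied and outside $B_i$.

To see this, apply Lemma \ref{select} to the random walks of Lemma \ref{walk}. The distribution of an inner or side point is at most twice the translate of $\mu^{*j}$ by one of the ends, where $1\le j\le\ell$ depends only on the length and the position. So $\|f\|$ is at most $8\ell$ times the norm of the ends. By \eqref{hit} and the definition of $B_{i+1}$, a point is occupied or in $B_i$ with probability $n^{O(1)}\rho$. The index sets defining the points are distinct and no two are complementary, so two given points coincide with probability $O(\eta)$. A given term is already used, or repeated in the walk, with probability $n^{O(1)}\rho$. Thus a walk is acceptable with probability $1-o(1)$.
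\medskip

\noindent\textit{Phase 3: the selectors.} We perform each of four stages for all selectors at once. Each point of $R\cup H_1$ belongs to at most $100$ selectors, so the multisets of roots and ends will be sparse.

First, use (b) with $x=x_1$ and $\tau=0$ to get good sequences $Q_0$ of length $\ell+1$ and $Q_1,\dots,Q_{k-1}$ of length $\ell$. We keep only their terms.

Second, use (a) to choose, in the layer of each $x_i$, a set $N_i$ of $\ell$ points and a tile $U_{ij}$ of each $Q_j$. Fix a bijection from $U_{ij}$ to $N_i$ if $j\ge1$, and to $N_i\cup\{x_i\}$ if $j=0$. All these points are outside $B_2$.

Third, use (b) to join any two corresponding points $z,z'$ by a walk $e_1,\dots,e_\ell$ whose inner and side points avoid $B_1$. Let $z_j$ be the point reached after $2j$ terms, so $z_0=z$ and $z_{\ell/2}=z'$. Put $p_j=z_{j-1}+\ov e_{2j-1}$ and $q_j=z_{j-1}+\ov e_{2j}$.

Fourth, use (b) to join $q_j$ to $p_j$ by a walk avoiding $B$, with $\tau=e_{2j-1}^*+e_{2j}^*$. We keep its inner points only. This walk followed by $e_{2j-1},e_{2j}$ is a good sequence, and it tiles its inner points together with $p_j,q_j,z_{j-1}$. If we exchange the last two terms, $z_{j-1}$ is replaced by $z_j$. Make the same choice for all $j$. The terms used for $z,z'$ in the last two stages then tile all the new points of these stages together with either one of $z$ and $z'$, as we wish. We call this structure a \textit{relay}.

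The interior of the selector consists of the sets $N_i$ and $U_{ij}$ and the new points of the relays. To tile it together with $x_{i_0}$, choose a bijection $i\mapsto j(i)$ from $\{1,\dots,k\}$ to $\{0,\dots,k-1\}$ with $j(i_0)=0$. Cover $U_{i,j(i)}$ by $Q_{j(i)}$, and let its relays cover their other ends. Let all other relays cover their ends in the sets $U_{ij}$.

Let $A$ be the union of $R$, $H_1$ and the interiors, and let $T$ consist of the reserved terms and the terms of the selectors. Then $T$ is closed. Each selector has one more term than interior points, so $|A|-|T|=|R|+2h-4s-3h=r$.
\medskip

\noindent\textit{Phase 4: absorption.} Let $Y$ and $\mathcal Q$ be given. For each $y\in Y$ choose a uniformly random quadruple from (R3); it covers $y$ and occupies three points of $R$. A point $z$ is occupied by it with probability at most $50\rho^{-8}\nu(y+z)$. Apply Lemma \ref{select} with the empty initial set and $\theta=\rho^{11}$. We have $\|f\|\le250\rho^{12}\le\theta$, and a choice repeats a point or a quadruple with probability at most $50\rho^{-8}(5\theta+|Y|/m)=o(1)$. So $Y$ can be covered by disjoint tiles of distinct reserved quadruples.

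Split the octuples of $\mathcal Q$ back into quadruples. By (R2), the quadruples of $\mathcal Q$ and the remaining reserved ones can be placed greedily in $R$, because the total number of points taken from $R$ is $4s+(|Y|+r)-|Y|=o(\rho^4m)$. Exactly $h$ points of $R$ remain. Lemma \ref{template} matches the selectors with these points and $H_1$, which completes the tiling.
\end{proof}

\subsection{Almost perfect tilings}

An absorber is much larger than the sets that it can absorb. The irregularity caused by removing it must therefore be corrected, and this is the purpose of the octuples.

\begin{lemma}\label{almost}
Suppose that $Z$ is sparse, $|B|\le\eta^5m$, few terms have been used, and the unused terms form a closed multiset of size $|G\sm Z|-r$, where $0\le r\le\zeta m$. Then the unused terms, apart from some intact units, tile a set $X'\subseteq G\sm(Z\cup B)$ with
$$\|G\sm(Z\cup X'\cup B_4)\|=O(\zeta).$$
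All but a sparse set of points of $X'$ lie in tiles of units.
\end{lemma}

\begin{proof}
The unused terms outside the intact units are few and form a closed multiset. Split it by Lemma \ref{split}. By Lemma \ref{select}, applied to uniformly random translations, the parts have disjoint tiles outside $Z\cup B$ whose union $Z'$ with $Z$ is sparse. Let $X=G\sm Z'$ and $\alpha=\max(\|Z'\|,\rho)$. From now on we consider only intact units. They have $|X|-r$ terms in total. Put $\lambda=1-r/|X|=1-O(\zeta)$.

A translation of a unit is \textit{admissible} if it takes the frame into $X$. A \textit{placement} consists of a unit, an admissible translation and, for an octuple, one of its two orderings. We will weight the placements. The \textit{load} of a point is the total weight of the placements whose tiles contain it.
\medskip

\noindent\textit{Claim.} There are weights in $[0,2/m]$ for which every unit has total weight $1$ and every point of $X$ has load $\lambda$.

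\noindent\textit{Proof of the Claim.} Every unit has $(1-O(\alpha))m$ admissible translations, and an inner quadruple has $(1-O(\alpha))K$ into each layer. For $x\in X$, at most $\alpha m$ translated frames contain both $x$ and a point of $Z'$.

Let the outer quadruples and the octuples have $\sigma m$ terms in total. The $q$ inner quadruples then have $4q=(1-\sigma+O(\alpha))m\ge m/5$ terms. Spread weight $1$ evenly over the placements of each outer quadruple and each octuple. Every point of $X$ now has load $\sigma+O(\alpha)$. So the total load in a layer $\Gamma$ falls short of $\lambda|X\cap\Gamma|$ by some $\delta_\Gamma=(1-\sigma+O(\alpha))K$, and $\sum_\Gamma\delta_\Gamma=4q$. For each inner quadruple, spread weight $\delta_\Gamma/(4q)$ evenly over its placements in $\Gamma$; each gets $(1+O(\alpha))/m$. All loads are now $\lambda+O(\alpha)$, and their average on each $X\cap\Gamma$ is exactly $\lambda$.

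For every admissible translation of an octuple, join its two switch points by an edge. They lie in the same layer. By moving weight between the two orderings, we can send up to $1/(2m)$ of load along this edge in either direction, without changing any other load. By the max-flow min-cut theorem, we can equalize the loads on $X\cap\Gamma$ if, for each $U\subseteq X\cap\Gamma$, the edges leaving $U$ have capacity at least the absolute value of the total excess load on $U$. Passing to the complement, we may assume that $|U|\le K/2$.

At least $m/(2000n^2)$ groups consist of intact octuples. The switch vectors of a group span $W$, so the Cayley graph that they generate on $\Gamma$ contains a spanning hypercube. By the edge-isoperimetric inequality for the hypercube, there are at least $|U|$ pairs $(x,w)$ with $x\in U$, $w$ a switch vector of the group, and $x+\ov w\notin U$. Each pair determines the translation that takes the first switch point of the octuple to $x$. Over all groups, at most $\alpha m|U|$ of these translations are inadmissible. The capacity is therefore at least $\frac12\big(\frac1{2000n^2}-\alpha\big)|U|$, whereas the excess is $O(\alpha)|U|$ in absolute value. $\qed$
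\medskip

Discard the placements whose tiles meet $B$. This lowers the load of a point outside $B_4$ by $O(\zeta)$. Keep each remaining placement independently, with probability $\Lambda$ times its weight. Each kept placement gives an edge of a $10$-uniform hypergraph $H$, consisting of the unit, the tile and private extra vertices.

Put $\Delta=\Lambda+\Lambda^{2/3}$. The expected codegrees are $O(1)$, since $\nu\le1/\Lambda$. By Chernoff's bound we may assume that all degrees are at most $\Delta$, all codegrees are at most $\Delta^{1/2}$, and the points of $X\sm B_4$ have degree $(1-O(\zeta))\Delta$. For $x\in G$ put
$$\omega_x(e)=\sum_{y\in e\cap(X\sm B_4)}\nu(x+y),\qquad w_x=\sum_{y\in X\sm B_4}\nu(x+y)\le5.$$
Then $\omega_x(E(H))=(1-O(\zeta))\Delta w_x$ and $\max\omega_x\le8/\Lambda$. Apply Theorem \ref{egj} with $\delta=\frac12$ to those $\omega_x$ for which $w_x\ge\zeta$. As $C_2$ is large, we have $\Delta^{\eps^2}\ge n^2$ and $\Delta^{-\eps}\le\zeta$, and all its hypotheses hold. The resulting matching $M$ satisfies $w_x-\omega_x(M)=O(\zeta)$ for every $x$. Its tiles, together with those placed at the start, form the required set $X'$.
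\end{proof}

\subsection{Proof of Proposition \ref{periodic} for type II}

The absorber cannot take points of $B_4$, so we first give each of them its own way to be covered. This is where the distinct values are needed.

\begin{proof}
If $B\ne\emptyset$, apply Lemma \ref{balance} to one copy of each value of $D$, obtaining a balanced set $E_0$ with $|E_0|\ge\Lambda|B|/2$. For each $y\in B_4\sm B$, take random $e_1,\dots,e_\ell\in E_0$ with sum zero, as in Lemma \ref{walk}; this is possible because $\ell$ is even. Let them occupy the points $y+\ov e_1+\dots+\ov e_j$ $(0<j<\ell)$ and $y'=y+\ov e_1+\ov e_\ell$. Accept the choice if its terms are distinct and unused, and its points are distinct, new and outside $B_4$.

Each of these points, and the difference of any two, takes a given value with probability at most $4/|E_0|$. By \eqref{B4} we have $\ell^2|B_4|/|E_0|=o(\zeta)$. Hence Lemma \ref{select} gives acceptable choices for all $y$, occupying a set $Z$ with $\|Z\|\le5\zeta$ and using $|Z|$ terms. The sequence chosen for $y$ is good, and tiles its first $\ell-1$ points together with $y$. After exchanging $e_1$ and $e_\ell$, it tiles them together with $y'$. For now we use the second version, so that $Z$ is tiled. If $B=\emptyset$, put $Z=\emptyset$.

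Take $A$ and $T$ from Lemma \ref{absorber} with $r=0$. The unused terms form a closed multiset of size $|G\sm(Z\cup A)|-|B|$. Apply Lemma \ref{almost} to $Z\cup A$ with $r=|B|$. For each $y\in B_4\sm(B\cup A)$ that remains uncovered, switch its sequence, so that $y$ is covered and $y'$ is uncovered.

Let $Y$ be the set of uncovered points outside $B\cup A$. It avoids $B_4$, and $\|Y\|=O(\zeta)\le\rho^{20}$. The units not yet placed have exactly $|Y|$ terms, so together with $T$ they tile $A\cup Y$.
\end{proof}

\section{Proofs of the main theorems}

It is enough to prove both theorems for $n\ge n_0$. Indeed, we can then increase $C$ so that $n^C>2^n$ for $2\le n<n_0$, which forces $S=\emptyset$ for these $n$. Theorem \ref{main1} is then Theorem \ref{bgs}. Theorem \ref{main2} follows from it by completing $D$ to a zero-sum multiset of size $m$, since every vector is a sum of two nonzero vectors.

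\subsection{Perfect matchings}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that the matching exists. Then (i) holds because $\sum V=0$. Add all pairs $\{x,x+u\}$ to the matching. The resulting multigraph has degree $1$ on $S$ and degree $2$ elsewhere, so it contains disjoint paths joining the points of $S$ in pairs. Each path begins and ends with an added pair. Taking for $I_i$ the differences of the original pairs on the $i$-th path gives (ii).

Conversely, assume (i) and (ii). We have $|S|\le m/n^C$, so we can take $u$ from Lemma \ref{anchor}. For this $u$, condition (ii) says that the steps of $I_i$ sum to $\tau_i=s_i+s_i'+u$. We will use the $I_i$ to extend $S$ to a union of $\langle u\rangle$-cosets.

Suppose that $s$ and $s+u$ both lie in $S$ but are in different pairs. Pair them with each other, using the empty multiset, and pair their former partners, using the union of the two multisets. This preserves (ii). After all such changes we ignore the pairs $\{s,s+u\}$. Every other pair has $s_i+u,\,s_i'+u\notin S$ and $\tau_i\notin\{0,u\}$.

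By deleting closed submultisets, we may assume that the steps of $I_i$ are linearly independent, so $|I_i|\le n$. At most one subset of these steps has sum $u$. It has at least two elements since $0\notin D$, and it is a proper subset since $\tau_i\ne u$. Order $I_i$ so that this subset is not consecutive. All partial sums of $I_i$, including the empty one, are then distinct in $G$.

If $S\ne\emptyset$, apply Lemma \ref{balance} to one copy of each value that occurs in no $I_i$. This gives a balanced set $E_1$ with $|E_1|\ge n^C|S|/3$. For each pair in turn, take random $e_1,\dots,e_\ell\in E_1$ with sum zero, and insert $I_i$ after $e_{\ell/2}$. Starting at $x_0=s_i$ and adding the steps of this sequence, we get points $x_0,x_1,\dots,x_k=s_i'+u$.

We require the $e_j$ to be distinct and unused, and $\ov x_1,\dots,\ov x_{k-1}$ to be distinct and to avoid $\ov S$ and the points of the earlier sequences. Two points of the inserted part are distinct by the ordering of $I_i$. By Lemma \ref{walk}, all the other requirements hold with probability $1-O(\ell^2|S|/|E_1|)>0$. Fix such a choice. The pairs \eqref{pairs} then cover exactly $s_i+u$, $s_i'+u$ and the cosets of $x_1,\dots,x_{k-1}$.

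Together with $S$, all these pairs form the preimage of a set $B\subseteq G$ with $|B|\le n^3|S|\le\eta^5m$. Let $D'$ consist of the unused terms. Then $|D'|=m-|B|$, and (i) gives $\sum D'=|B|u=|D'|u$, so $D'$ is closed. Moreover, $u$ is an anchor for $D'$, and $D'$ has at least $(n^C-n^3)|S|\ge\Lambda|B|$ distinct values. By Proposition \ref{periodic}, $D'$ tiles $G\sm B$, which completes the matching.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For any $u$, at least $n|S|$ steps lie outside each linear hyperplane. We can therefore greedily select $|S|/2$ disjoint bases of $V$ among the steps. Pair up $S$ arbitrarily, and express $s_i+s_i'+u$ in the $i$-th basis. This gives (ii).
\end{proof}

\subsection{Matchings avoiding a given set}

Here $D$ may have too few distinct values for Proposition \ref{periodic}. In that case we first ignore $S$, and afterwards move the pairs that meet it.

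\begin{proof}[Proof of Theorem \ref{main2}]
By adding vectors, we may assume that $|D|=m-|S|-2$. Take $u$ from Lemma \ref{anchor}. If it has type I, choose $B\supseteq\ov S$ with $|B|=|S|$, add two nonzero vectors to make $D$ closed, and apply Proposition \ref{periodic}.

Suppose that $u$ has type II, and put $B=\ov S$. Choose $F_0\subseteq D$ with at most $n$ terms whose steps have the same sum as those of $D$. Then $D'=D\sm F_0$ is closed and has $m-r$ terms, where $r=|S|+|F_0|+2\le\zeta m/40$. We apply Section 4 to $D'$.

Take $(A,T)$ from Lemma \ref{absorber} for this $B$ and $r$, with $Z=\emptyset$. Apply the lemma again with $A$, $\emptyset$ and $0$ in the roles of $Z$, $B$ and $r$, obtaining $(A',T')$. Exactly $|G\sm(A\cup A')|$ terms are unused. Apply Lemma \ref{almost} with $A\cup A'$, $\emptyset$ and $0$ in these roles, and absorb what is left using $(A',T')$. In this way $D'\sm T$ tiles $G\sm A$.

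Call a tile \textit{removable} if it is the tile of a unit placed by Lemma \ref{almost} and it avoids $B_4$. By that lemma and \eqref{B4}, the removable tiles cover all but $n^{O(1)}\rho m$ points of $G$.

Convert the tiling into a matching, and delete the at most $|S|$ pairs that meet $S$. Let $F$ consist of their differences, of $F_0$, and of at least two further nonzero vectors, chosen so that $F$ is closed and $|F|=r$. Split $F$ into good sequences by Lemma \ref{split}.

Give each of these sequences a uniformly random translation, and let it occupy all the removable tiles that its own tile meets. Accept it if its tile lies inside the union of the removable tiles not occupied before. In Lemma \ref{select} we have $f\le8r/m\le\zeta/5$ pointwise, and a choice is unacceptable with probability $n^{O(1)}\rho$. So the sequences of $F$ get disjoint tiles inside a union of removable tiles that has norm at most $5\zeta$.

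Take out these removable tiles, and put in the tiles of $F$. The points uncovered by this exchange form a set $Y\subseteq G\sm(A\cup B_4)$ with $\|Y\|\le\rho^{20}$, and the units taken out have $|Y|+r$ terms. Together with $T$ they tile $A\cup Y$. All the new tiles avoid $B$, so we have a matching in $V\sm S$ that realizes $D$ and the further vectors. Discard the pairs of the latter.
\end{proof}

\begin{remark}\label{sharp}
In Theorem \ref{main1}, the bound $n^C|S|$ cannot be replaced by $|S|-3$. For large $n$, take an odd number $t$ with $n<t<2^{n/3}$, and $t$ nonzero vectors that affinely span $V$. Let $D$ consist of $m-(t+3)/2$ terms, divided almost equally among these values. Let $S$ consist of the values and three further nonzero points, chosen so that (i) holds. Then (ii) holds by the proof of Corollary \ref{cor}, but no pair can cover the point $0$.

In Theorem \ref{main2}, the bound is exact for $S=\emptyset$: a matching for $m-1$ vectors with zero sum would leave two distinct points with zero sum. In general, $m-|S|+1$ copies of $d$ cannot be placed if no two points of $S$ differ by $d$.

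We have not determined whether the factor $n^C$ in Theorem \ref{main1} can be replaced by a constant, or whether Theorem \ref{main2} holds without the bound on $|S|$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGS} P. N. Balister, E. Győri, R. H. Schelp, Coloring vertices and edges of a graph by nonempty subsets of a set, \textit{European J. Combin.} 32 (2011), 533--537.

\bibitem{BBKMM} B. Bedert, M. Bucić, N. Kravitz, R. Montgomery, A. Müyesser, On Graham's rearrangement conjecture over $\ff_2^n$, arXiv:2508.18254.

\bibitem{CPS} D. Munhá Correia, A. Pokrovskiy, B. Sudakov, Short proofs of rainbow matching results, \textit{Int. Math. Res. Not.} (2023).

\bibitem{EGJ} S. Ehard, S. Glock, F. Joos, Pseudorandom hypergraph matchings, \textit{Combin. Probab. Comput.} 29 (2020); arXiv:1907.09946.

\bibitem{GRWW} P. Gao, R. Ramadurai, I. M. Wanless, N. Wormald, Full rainbow matchings in graphs and hypergraphs, \textit{Combin. Probab. Comput.} 30 (2021).

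\bibitem{GK} L. Golowich, C. Kim, New classes of set-sequential trees, \textit{Discrete Math.} 343 (2020).

\bibitem{Hall} M. Hall, A combinatorial problem on abelian groups, \textit{Proc. Amer. Math. Soc.} 3 (1952), 584--587.

\bibitem{Kov} B. Kovács, Finding a perfect matching of $\ff_2^n$ with prescribed differences, arXiv:2310.17433 (version of September 2024).

\bibitem{KZ} A. Kreindel, A. L. Zabokritskiy (Yohananov), Prescribed-difference matchings with four and eight holes: Fourier filters for compatible boundaries, arXiv:2608.27547.

\bibitem{Mon} R. Montgomery, Spanning trees in random graphs, \textit{Adv. Math.} 356 (2019), 106793.

\bibitem{MP} A. Müyesser, A. Pokrovskiy, A random Hall--Paige conjecture, \textit{Invent. Math.} (2025); arXiv:2204.09666.

\bibitem{TwoHole} A. L. Zabokritskiy (Yohananov), Perfect matchings with prescribed differences beyond Hall: the two-hole problem, arXiv:2607.08630.

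\bibitem{Zab} A. L. Zabokritskiy (Yohananov), A proof of the Balister--Győri--Schelp conjecture on perfect matchings with prescribed differences, arXiv:2611.32557.

\end{thebibliography}

\end{document}
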